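\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Mat}{\mathbb M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\Un}{\mathbf U}
\newcommand{\ovt}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\st}{st}
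\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Model theory and Connes' Sd invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a full, almost periodic factor of type III$_1$ and let $R$ be the hyperfinite II$_1$ factor. We show that the first-order theory of $M\ovt R$ remembers every computable element of Connes' invariant $\Sd(M)$, even though this dense subgroup of $\R_+^*$ disappears from the point spectrum in the ultrapower. As a result, among the factors $T_\Gamma\ovt R$, where $T_\Gamma$ is the free Araki--Woods factor of a dense group $\Gamma$ of computable numbers, elementary equivalence coincides with isomorphism. We also show that $M\ovt R$ is never pseudo-periodic, and that the theories of the III$_\lambda$ factors $T_\lambda\ovt R$ have continuum many limits as $\lambda\to1$. The proofs rest on the fact that an isomorphism of ultraproducts controls the modular flow at infinite times.
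\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much of Connes' modular classification of type III$_1$ factors is visible to first-order logic. A faithful normal state is \textbf{almost periodic} if its modular operator is diagonalizable. By a \textbf{full almost periodic factor} we mean a full factor $M$ with separable predual that has such a state. Connes \cite{Co} attached to $M$ a countable subgroup $\Sd(M)$ of $\R_+^*$, the intersection of the point spectra of the modular operators of all its almost periodic weights. The group is dense when $M$ is of type III$_1$, and every countable dense subgroup $\Gamma$ occurs. The basic example is Shlyakhtenko's \textbf{free Araki--Woods factor} $T_\Gamma$, for which $\Gamma$ is a complete isomorphism invariant \cite{Sh}.

There are good reasons to expect ultrapowers to erase this invariant. All faithful normal states on the Ocneanu ultrapower of a III$_1$ factor are unitarily conjugate, and every positive real is an eigenvalue of their modular operators \cite{AH}. Spectral subspaces do not commute with ultrapowers \cite{AG2}. Moreover, the language of W$^*$-probability spaces gives direct access to the modular flow only at bounded times, whereas $\Sd(M)$ describes its recurrence at infinity.

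In their work on the bicentralizer problem, Ando and Goldbring \cite[Subsection 4.3]{AG} asked a question in this direction. They call a III$_1$ factor \textbf{pseudo-periodic} if it is elementarily equivalent to an ultraproduct of III$_{\lambda_j}$ factors with $\lambda_j<1$ and $\lambda_j\to1$. They asked whether every III$_1$ factor is pseudo-periodic, which would be a type III Lefschetz principle. The bicentralizer problem has since been solved by Houdayer and Marrakchi \cite{HM}, but the question of what the theory of a III$_1$ factor knows about its modular flow is independent of that solution.

Goldbring and Houdayer \cite{GH} found three distinct theories of III$_1$ factors. Arulseelan \cite{Ar} recently found continuum many, and showed that the set of Powers factors absorbed by a separable III$_1$ factor depends only on its theory. Those results use central sequences. Here we consider the factors $M\ovt R$ with $M$ full and $R$ the hyperfinite II$_1$ factor, whose centralizing sequences all come from $R$ \cite[Theorem A]{HMV}. Our main result is that their theories remember individual eigenvalues exactly. Recall that a real number is \textbf{computable} if some algorithm approximates it to any requested precision.

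\begin{thm*}[Theorem \ref{main}]
Let $M$ be a full almost periodic III$_1$ factor and let $\lambda\in\Sd(M)$ be computable. Let $(N,\psi)$ be any W$^*$-probability space elementarily equivalent to $M\ovt R$. Then $\lambda^{it_\alpha}\to1$ whenever $\sigma^\psi_{t_\alpha}\to\mathrm{id}$. In particular, if $\psi$ is almost periodic, then $\lambda$ belongs to the group generated by the eigenvalues of $\Delta_\psi$.
\end{thm*}

This yields a first-order rigidity theorem.

\begin{thm*}[Theorem \ref{rigidity}]
Let $M$ and $N$ be full almost periodic III$_1$ factors with $M\ovt R\equiv N\ovt R$.
\begin{enumerate}
\item $\Sd(M)$ and $\Sd(N)$ have the same computable elements.
\item If $\Sd(M)$ has finite rank and consists of computable numbers, then $\Sd(M)=\Sd(N)$.
\end{enumerate}
In particular, for dense groups $\Gamma,\Gamma'$ of computable numbers,
\[
T_\Gamma\ovt R\equiv T_{\Gamma'}\ovt R\iff\Gamma=\Gamma'\iff T_\Gamma\ovt R\cong T_{\Gamma'}\ovt R.
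\]
\end{thm*}

For instance, no ultrapower of $T_{\langle2,3\rangle}\ovt R$ is isomorphic to an ultrapower of $T_{\langle2,5\rangle}\ovt R$.

The same method shows that the Lefschetz principle fails throughout this class, and that there is not even a limit theory as $\lambda\to1$. We write $T_\lambda$ for the III$_\lambda$ factor $T_{\lambda^\Z}$.

\begin{thm*}[Theorems \ref{notpp} and \ref{diverge}]
If $M$ is any full almost periodic III$_1$ factor, then $M\ovt R$ is not pseudo-periodic. The ultraproducts of the factors $T_\lambda\ovt R$ with $\lambda\to1$ have continuum many distinct theories.
\end{thm*}

The last statement may be compared with the recent results on theories of matrix ultraproducts in \cite{AT,AG3}.

To explain the proofs, suppose that one W$^*$-probability space is presented as an ultraproduct in two ways, one of them being an ultrapower of $M\ovt R$. Each presentation has its own nonstandard integers and its own modular flow at infinite times. We first show that finite subsets of the centralizer, of any size, can be defined using a bounded number of parameters. The integers of the two presentations can then be compared, and words of nonstandard length can be carried from one to the other. This allows us to follow the modular flow to infinite times by induction. Each step makes an infinitesimal error, and averaging over long words keeps the errors from accumulating. A second induction, along the powers of a pair of Cuntz isometries, shows that the two flows run at exactly the same speed.

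Several tools come from earlier work. The spectral gap of the centralizer is a theorem of Houdayer, Marrakchi and Verraedt \cite{HMV}. The link between spectral gap and definability is developed in \cite{Go}, and quantum expanders were used for this purpose by Farah, Jekel and Pi \cite{FJP}. Recognizing group elements through a comultiplication is familiar from \cite{IPV}, and Lemma \ref{correct} is the classical minimal norm argument. The tensor factor $R$ is essential to our coding, and we do not settle the corresponding question for the factors $T_\Gamma$ themselves.

Section \ref{prelim} collects background. Section \ref{coding} contains the definability theorem and Section \ref{integers} compares the integers of two ultraproducts. Section \ref{flow} studies the modular flow at infinite times. The theorems above are deduced in Section \ref{applications}.

\section{Preliminaries}\label{prelim}

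\subsection{W$^*$-probability spaces and their ultraproducts}

We use the language of \cite{AGHS}, as summarized in \cite[Section 2]{AG}. The sorts of $(M,\varphi)$ are the sets $S_K$ of totally $K$-bounded elements, with the metric given by $\|\cdot\|^\#_\varphi$. The unit ball of the centralizer $M_\varphi$ lies in $S_1$, and model-theoretic ultraproducts are Ocneanu ultraproducts. The theory of a III$_1$ factor does not depend on the state \cite{GH}. We write $(M)_1$ for the unit ball, $\Un(M)$ for the unitary group, and $\tau$ for the trace of $R$.

All ultrafilters are countably incomplete. By the Keisler--Shelah theorem, elementarily equivalent structures have isomorphic ultrapowers with respect to such an ultrafilter \cite{BBHU}.

We write $\N^\cV,\Z^\cV,\R^\cV$ for the classical ultrapowers. An element $t\in\R^\cV$ is \textbf{finite} if $|t|$ is bounded by a real number, and then it has a standard part $\st(t)$. We write $s\approx t$ if $s-t$ is infinitesimal.

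Let $\cN=\prod_\cV(N_j,\psi_j)$. For $t=(t_j)\in\R^\cV$, set
\[
\sigma_t((y_j)_\cV):=(\sigma^{\psi_j}_{t_j}(y_j))_\cV .
\]
This is a state-preserving action of the abstract group $\R^\cV$ on $\cN$.

\begin{fact}\label{finitetime}
If $t$ is finite, then $\sigma_t$ is the modular automorphism of $\cN$ at time $\st(t)$.
\end{fact}

For real $t$ this is \cite[Theorem 4.1]{AH}. The general case follows because, for $y\in S_K$, the vectors $\Delta_\psi^{\pm1/2}y\xi_\psi$ are bounded in terms of $K$, whence $\|\sigma_t^\psi(y)-y\|^\#_\psi\le C_K|t|$. For infinite $t$, the definition of $\sigma_t$ depends on the presentation of $\cN$ as an ultraproduct.

\subsection{Eigenoperators and frames}

For $a\in\R$, set
\[
M(a):=\{v\in M:\sigma^\varphi_t(v)=e^{-iat}v\text{ for all }t\in\R\},
\]
and let $\Lambda(M,\varphi):=\{a:M(a)\neq0\}$. This is the set of logarithms of the eigenvalues of $\Delta_\varphi$. For $v\in M(a)$ and $y\in M$, the KMS condition gives
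\begin{equation}\label{kms}
\varphi(vy)=e^{-a}\varphi(yv).
\end{equation}
Suppose that $M_\varphi$ is a II$_1$ factor. Then $\Lambda(M,\varphi)$ is a group. If $a\ge0$ belongs to it, a maximal partial isometry $v\in M(a)$ is an isometry, by factoriality and \eqref{kms}, and $M(a)=M_\varphi v$.

\begin{defn}
A \textbf{frame} for $(M,\varphi)$, with constant $C$, is a tuple $x=(x_1,\dots,x_d)$ in $\Un(M_\varphi)$ such that
\[
\|y-\varphi(y)1\|_\varphi^2\le C\sum_{r=1}^d\|[x_r,y]\|_\varphi^2\qquad(y\in M).
\]
\end{defn}

This is an inequality between bounded operators on $L^2(M)$. It therefore holds in every tensor product $M\ovt B$ of W$^*$-probability spaces, with $E_B(y)$ in place of $\varphi(y)1$. If $M$ is infinite-dimensional and has a frame, then $M_\varphi$ is a II$_1$ factor.

\begin{fact}\label{frames}
\leavevmode
\begin{enumerate}
\item Every full almost periodic III$_1$ factor $M$ has an almost periodic state $\varphi$ which has a frame and satisfies $\Lambda(M,\varphi)=\log\Sd(M)$.
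\item There are $d_0$ and $C_0$ such that every matrix algebra $(\Mat_n,\tr)$ has a frame of length $d_0$ with constant $C_0$.
\item The factors $T_\lambda$, with their free quasi-free states, have frames of length $2$ with a constant independent of $\lambda$.
\end{enumerate}
\end{fact}

For (1), Connes \cite[Section 4]{Co} provides a state with this point spectrum whose centralizer is a factor. Then \cite[Theorem D]{HMV} gives the frame inequality for finitely many elements of $M_\varphi$, each of which is a combination of four unitaries. Item (2) is the existence of quantum expanders \cite{Ha}. For (3), use the state-preserving isomorphism $T_\lambda\cong T_\lambda*L(\F_2)$ from \cite{Sh}: the conjugation representation of $\F_2$ on the orthogonal complement of the scalars is weakly contained in the regular representation.

Let $X(N,\psi)$ be the set of $c\in\R$ such that $e^{ict_\alpha}\to1$ for every net with $\sigma^\psi_{t_\alpha}\to\mathrm{id}$ pointwise $*$-strongly.

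\begin{lem}\label{kronecker}
If $\psi$ is almost periodic, then $X(N,\psi)$ is contained in the group generated by $\Lambda(N,\psi)$.
\end{lem}

\begin{proof}
If $c$ is outside this group, some character of the discrete group $\R$ is trivial on $\Lambda(N,\psi)$ and nontrivial at $c$. By Kronecker's theorem, it is a pointwise limit of characters $a\mapsto e^{iat_\alpha}$. Then $\sigma^\psi_{t_\alpha}\to\mathrm{id}$, while $e^{ict_\alpha}\not\to1$.
\end{proof}

We also need a special case of a theorem of Kazhdan \cite{Ka}.

\begin{fact}\label{stability}
Let $G$ be a discrete abelian group and let $\epsilon>0$ be sufficiently small. If $\chi:G\to\mathbb T$ satisfies $|\chi(s+t)-\chi(s)\chi(t)|\le\epsilon$ for all $s,t$, then $\chi$ is uniformly within $2\epsilon$ of a character.
\end{fact}

\subsection{Internal sets and definable sets}

A set or function is \textbf{$\cV$-internal} if it is a classical ultraproduct of sets or functions indexed by $j$. An ultraproduct of finite sets is called \textbf{internally finite}. We often use \textbf{internal induction}: an internal subset of $\N^\cV$ containing $0$ and closed under successor is all of $\N^\cV$.

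An element $(y_j)$ of the classical ultraproduct of the sets $S_K(N_j)$ has a \textbf{standard part} $(y_j)_\cV\in\cN$. A function with values in $S_K(\cN)^n$ will also be called $\cV$-internal if it is the standard part of an internal function, which we call a \textbf{lifting}. When we impose an internal condition on such functions, we mean the condition on fixed liftings.

A closed set $D\subseteq S_K(\cN)^n$ is \textbf{definable} if its distance function is a definable predicate, that is, a uniform limit of formulae with parameters. This notion does not depend on the presentation of $\cN$. The following is standard \cite[Section 9]{BBHU}.

\begin{fact}\label{definable}
Definable sets in $\cN$ are closed under products and under images by $*$-polynomials with totally bounded coefficients. Suprema and infima over definable sets preserve definable predicates. If a definable predicate $f$ vanishes on a closed subset $D$ of a definable set $E$, and $d(y,D)\to0$ uniformly as $f(y)\to0$ with $y\in E$, then $D$ is definable.
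\end{fact}

\begin{lem}\label{definternal}
Every definable set $D$ is the standard part of an internal set.
\end{lem}

\begin{proof}
By \L o\'s' theorem and countable saturation, $d(\cdot,D)$ is the standard part of an internal function $f$. For standard $n\le m$, every $y$ with $f(y)<1/n$ is within $2/n$ of some $z$ with $f(z)<1/m$. By overspill, there is an infinite $m$ for which this holds for all $n\le m$. The standard part of $\{f<1/m\}$ is closed, contained in $D$, and dense in $D$.
\end{proof}

\section{Defining internally finite sets}\label{coding}

Until the end of Section \ref{flow}, fix infinite-dimensional W$^*$-probability spaces $(M_i,\varphi_i)$ having frames of a common length $d$ with a common constant. Let $P_i$ be the centralizer of $\varphi_i$, and set
\[
(\cM,\varphi):=\prod_\cU(M_i\ovt R,\varphi_i\otimes\tau),\qquad \cP:=\prod_\cU P_i,\qquad \cR:=R^\cU.
\]
Then $\cP$ and $\cR$ are commuting subalgebras of $\cM_\varphi$. The frames determine a tuple $x$ in $\Un(\cP)$. By the frame inequality, $(\cR)_1$ is definable and
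\begin{equation}\label{irreducible}
x'\cap\cM=\cR,\qquad (x\cup\cR)'\cap\cM=\C.
\end{equation}
A \textbf{matrix subalgebra} of $\cR$ is an ultraproduct $Q=\prod_\cU Q_i$ of unital finite-dimensional subfactors of $R$. We set $Q^c:=\prod_\cU(Q_i'\cap R)$. Since $R$ is hyperfinite, every internally finite family of contractions in $\cR$ lies in a matrix subalgebra.

\begin{lem}\label{groups}
Let $G_i$ be finite quotients of $\mathrm{SL}_3(\Z)$, let $Q$ be a matrix subalgebra, and let $\rho_i:G_i\to\Un(Q_i)$ be homomorphisms with $\tau(\rho_i(g))=0$ for $g\neq1$. Then $\{\zeta\rho(g):\zeta\in\mathbb T,\ g\in\prod_\cU G_i\}$ is definable.
\end{lem}

\begin{proof}
Given homomorphisms $\eta_i:G_i\to\Un(R)$, let $A_\eta$ be the ultraproduct of the algebras $A_i:=\operatorname{span}\eta_i(G_i)$. By property (T), the unit ball of $\prod_\cU(A_i'\cap R)$ is definable, with the images of a Kazhdan set as parameters. Since $(A_i'\cap R)'\cap R=A_i$, the distance from $y\in(\cR)_1$ to $(A_\eta)_1$ is at most the supremum of $\|[y,z]\|_2$ over $z$ in this ball. Thus $(A_\eta)_1$ is definable.

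Choose homomorphisms $\mu_i:G_i\to\Un(Q_i'\cap R)$ with $\tau(\mu_i(g))=0$ for $g\neq1$. For contractions $u=\sum u_g\rho(g)$, $w=\sum w_g\mu(g)$ and $y=\sum y_g\rho(g)\mu(g)$, we have $\tau(y^*uw)=\sum\overline{y_g}u_gw_g$. By the Cauchy--Schwarz inequality,
\[
\st\max_g|u_g|=\sup\{|\tau(y^*uw)|:w\in(A_\mu)_1,\ y\in(A_{\rho\mu})_1\},
\]
so the left side is a definable predicate on $(A_\rho)_1$. The squared distance from $u$ to the set in the statement is $\|u\|_2^2+1-2\st\max_g|u_g|$.
\end{proof}

\begin{thm}\label{code}
Let $(y_k)$ be an internally finite family of $n$-tuples of contractions in the algebras $P_i\ovt R$, where $n\in\N$. Then the set of their standard parts is definable in $\cM$.
\end{thm}

\begin{proof}
After an infinitesimal perturbation, the entries lie in $P_i\otimes Q_i$ for a matrix subalgebra $Q$. A contraction in a finite von Neumann algebra is the mean of two unitaries, so we may assume that the entries are unitary. Let $q$ be a frame for $Q$ given by Fact \ref{frames}(2), and set $z:=(x,q)$. Adding the two frame inequalities gives a constant $C$ with
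\begin{equation}\label{gapQ}
\|b-E_{Q^c}(b)\|_\varphi^2\le C\sum_r\|[z_r,b]\|_\varphi^2\qquad(b\in\cM).
\end{equation}

We make the following construction at each index $i$, which we suppress. Allowing repetitions, index the family by a finite quotient $G$ of $\mathrm{SL}_3(\Z)$, and order $G$ linearly. Write
\[
(u_{g,0},\dots,u_{g,m}):=(1,z,y_g).
\]
Embed $\Mat_{m+1}^{\otimes G}\otimes B(\ell^2G)$ unitally in $Q'\cap R$, and let $e^g_{rs}$, $0\le r,s\le m$, be the matrix units of the tensor factor indexed by $g$. Let $\rho$ be the tensor product of the representation permuting these factors with the regular representation. Then $e^g_{rs}=\rho(g)e^1_{rs}\rho(g)^*$. Define unitaries in $P\ovt R$ by
\[
C_g:=\sum_ru_{g,r}e^g_{rr},\qquad F:=\prod_gC_g,\qquad A_g:=\prod_{h<g}C_h,
\]
with products taken in increasing order. Since $e^g_{rs}$ commutes with $C_h$ for $h\ne g$, we have $Fe^g_{r0}F^*=A_gu_{g,r}A_g^*e^g_{r0}$. Hence
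\[
\sum_se^g_{sr}Fe^g_{r0}F^*e^g_{0s}=A_gu_{g,r}A_g^*.
\]
The left side is a fixed $*$-polynomial in $\rho(g)$, with coefficients $F$ and $e^1_{rs}$, and it is unchanged if $\rho(g)$ is multiplied by a scalar of modulus one. By Lemma \ref{groups}, the set $D$ of all tuples $A_g(z,y_g)A_g^*$ is definable in $\cM$.

It remains to remove the conjugation. Consider the definable predicate
\[
f(y):=\inf_{(z',y')\in D}\ \inf_{w\in S_1}\Big(\|w^*w-1\|_\varphi+\sum_r\|z'_rw-wz_r\|_\varphi+d(y,w^*y'w)\Big).
\]
Taking $w=A_g$ shows that $f(y_g)=0$. Conversely, suppose that $A_g(z,y_g)A_g^*$ and $w$ witness $f(y)<\delta$, and set $b:=A_g^*w$. By \eqref{gapQ}, we have $\|b-E_{Q^c}(b)\|_\varphi=O(\delta)$. The entries of $y_g$ and their adjoints lie in $\cM_\varphi$ and commute with $Q^c$. Since $\|b^*b-1\|_\varphi<\delta$, it follows that $d(b^*y_gb,y_g)=O(\delta)$. Thus $d(y,y_g)=O(\delta)$, and Fact \ref{definable} applies.
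\end{proof}

\section{Comparing the integers of two ultraproducts}\label{integers}

From now on, suppose that $\cM$ is isomorphic to an ultraproduct of \emph{arbitrary} W$^*$-probability spaces $(N_j,\psi_j)$. We identify the two:
\[
\cM=\prod_\cU(M_i\ovt R,\varphi_i\otimes\tau)=\prod_\cV(N_j,\psi_j).
\]
By Lemma \ref{definternal}, we may fix a $\cV$-internal set $\mathbf R$ with standard part $(\cR)_1$.

\begin{thm}\label{transfer}
There is an embedding of ordered semirings $\iota:\N^\cV\to\N^\cU$, whose range is an initial segment, with the following property. If $L\in\N^\cV$ and $(y_k)_{k\le\iota(L)}$ is a $\cU$-internal family of contractions in the algebras $P_i\ovt R$, then the map $l\mapsto y_{\iota(l)}\in\cM$, $l\le L$, is $\cV$-internal.
\end{thm}

\begin{proof}
A \textbf{ruler} of length $K\in\N^\cU$ is a $\cU$-internal family $c=(c_k)_{k<K}$ of contractions in $R$ whose mutual distances are at least some real $\delta>0$. By Theorem \ref{code} and Lemma \ref{definternal}, the set $\{c_k\}\subseteq\cM$ is the standard part of a $\cV$-internal set, which we may take inside $\mathbf R$. Let $Y_c$ be an internal maximal $\delta/2$-separated subset of it. Taking standard parts gives a bijection $h_c:Y_c\to[0,K)$.

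Every $\cU$-internal relation on $[0,K)$ pulls back under $h_c$ to a $\cV$-internal relation. Indeed, the corresponding set of tuples $(c_{k_1},\dots,c_{k_n})$ is definable, so it is the standard part of a $\cV$-internal set $Z$, and the pullback consists of the tuples from $Y_c$ within $\delta/3$ of $Z$. Similarly, if $(y_k)_{k<K}$ is a $\cU$-internal family of contractions in $P_i\ovt R$, then $p\mapsto y_{h_c(p)}$ is $\cV$-internal on $Y_c$. To lift it, take $Z$ with standard part $\{(c_k,y_k)\}$, and choose internally for each $p$ a pair in $Z$ whose first entry is within $\delta/3$ of $p$.

In particular, $Y_c$ carries an internal linear order with a least element, in which every nonmaximal element has a successor. Let $|Y_c|\in\N^\cV\cup\{\infty\}$ be its internal cardinality. For $l\in\N^\cV$ with $l<|Y_c|$, let $\iota_c(l)$ be the image under $h_c$ of the element with exactly $l$ predecessors. This is an order isomorphism onto an initial segment of $[0,K)$. If $\tilde c$ is a ruler at least as long as $c$, the preceding paragraph, applied to $y_k=\tilde c_k$, shows that $h_{\tilde c}^{-1}h_c$ is internal. It identifies $Y_c$ with an initial segment of $Y_{\tilde c}$. Hence $\iota_{\tilde c}$ extends $\iota_c$. Let $\iota$ be the union of these maps.

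We claim that $\iota$ is defined on all of $\N^\cV$. For $y\in(\cR)_1$ and $q\in(\cR)_1^{d_0}$, consider the definable predicate
\[
f(y,q):=\sup_{z\in(\cR)_1}\Big(\|[y,z]\|_2-2\Big(C_0\sum_r\|[q_r,z]\|_2^2\Big)^{1/2}\Big).
\]
If $q$ lies in a matrix subalgebra $Q$, then taking $z\in\Un(Q^c)$ shows that $d(y,(Q)_1)\le f(y,q)$. If $q$ is a frame for $Q$ given by Fact \ref{frames}(2), then $f(y,q)=0$ for $y\in(Q)_1$. Fix a $\cV$-internal lifting of $f$. Call $n\in\N^\cV$ \emph{reached} if there are $q\in\mathbf R^{d_0}$ and an internal set of $n$ points $y\in\mathbf R$, with mutual distances greater than $1$, all satisfying $f(y,q)<1/10$. This is an internal condition, and $0$ is reached.

Suppose that $q$ witnesses that $n$ is reached. Choose a matrix subalgebra $Q$ containing $q$, and let the ruler $c$ enumerate maximal $1/10$-separated subsets of the balls $(Q_i)_1$. Each of the $n$ points is within $1/4$ of $Y_c$, so $|Y_c|\ge n$. Now let $\tilde c$ be a strictly longer ruler consisting of orthonormal unitaries in a matrix subalgebra $\tilde Q$. Then $|Y_{\tilde c}|\ge n+1$, and a frame for $\tilde Q$ witnesses that $n+1$ is reached. By internal induction every $n$ is reached, which proves the claim.

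Finally, fix $m,L\in\N^\cV$ and a sufficiently long ruler. The graph of addition pulls back to an internal relation, so $\{l\le L:\iota(m+l)=\iota(m)+\iota(l)\}$ is internal. As $\iota$ preserves $0$ and successors, this set contains $L$ by induction. The same argument then applies to multiplication. The assertion about families was proved in the second paragraph.
\end{proof}

Since the range of $\iota$ is an initial segment, $\iota$ preserves arithmetic formulae with bounded quantifiers, and hence the truth of $\Sigma_1$ formulae. Consequently,
\begin{equation}\label{computable}
\iota\text{ commutes with every computable function }\N^n\to\N.
\end{equation}
We extend $\iota$ to $\Z^\cV$. We also apply it to finite objects coded by integers, such as words in a free group. By \eqref{computable}, it respects all computable operations on them.

\begin{prop}\label{onto}
Suppose that $N_j=\tilde M_j\ovt R$, with the product states, where the $\tilde M_j$ satisfy the same assumptions as the $M_i$. Then $\iota$ is onto, and exchanging the two presentations replaces $\iota$ by $\iota^{-1}$.
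\end{prop}

\begin{proof}
Let $\tilde x$ be the frame of the second presentation. Choose a matrix subalgebra $Q_0$ of $\cR$ such that $\tilde x$ lies in $\prod_\cU(M_i\otimes Q_{0,i})$. Then $Q_0^c\subseteq\tilde x'\cap\cM=R^\cV$. Given $K\in\N^\cU$, take a ruler $c$ of length $K$ in a matrix subalgebra $Q\subseteq Q_0^c$, and let $q$ be a frame for $Q$. The tuple $q$ lies in some matrix subalgebra $\tilde Q$ of $R^\cV$. Then $\tilde Q^c$ commutes with $q$, hence with $Q$, and so $Q\subseteq\tilde Q$. The separated set $Y_c$ is therefore infinitesimally close to a subset of the compact balls $(\tilde Q_j)_1$, and so it is internally finite. Thus $\iota_c$ maps onto $[0,K)$. Moreover, $(c_{\iota(l)})_{l<|Y_c|}$ is a ruler for the second presentation, and the map that it determines is $\iota_c^{-1}$.
\end{proof}

\section{The modular flow at infinite times}\label{flow}

Throughout this section, $(\sigma_t)_{t\in\R^\cV}$ is the action on $\cM$ coming from the second presentation. Unless stated otherwise, ``internal'' means $\cV$-internal. We omit standard parts of scalars of modulus one.

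\subsection{Correcting approximate intertwiners}

\begin{lem}\label{correct}
Let $(\cL,\omega)$ be a W$^*$-probability space and let $e,f\in\cL_\omega$ be projections with $\omega(e)=\omega(f)$. Let $\pi:H\to\Un(e\cL_\omega e)$ and $\rho:H\to\Un(f\cL_\omega f)$ be group homomorphisms whose images have trivial relative commutants in $e\cL e$ and $f\cL f$. Suppose that $b\in f\cL e$ satisfies
\[
\sup_{h\in H}\|\rho(h)b-b\pi(h)\|_\omega\le\delta<\|b\|_\omega.
\]
Then the space of intertwiners from $\pi$ to $\rho$ in $f\cL e$ is spanned by an element $u\in\cL_\omega$ with $u^*u=e$ and $uu^*=f$. Moreover, $b$ is within $\delta$ of $\C u$ in $\|\cdot\|_\omega$.
\end{lem}

\begin{proof}
The maps $y\mapsto\rho(h)y\pi(h)^*$ are isometric for $\|\cdot\|_\omega$ on $f\cL e$. The element of minimal norm in the $\sigma$-weakly closed convex hull of the orbit of $b$ is therefore an intertwiner. It is within $\delta$ of $b$, so it is nonzero. Any two intertwiners satisfy $b_1^*b_2\in\C e$ and $b_1b_2^*\in\C f$. Hence the intertwiners form a line $\C u$ with $u^*u=e$ and $uu^*=f$. This line is invariant under the modular flow, so $u\in\cL(a)$ for some $a$. By \eqref{kms}, $\omega(f)=e^{-a}\omega(e)$, whence $a=0$.
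\end{proof}

Given $y\in\Un(\cP)$, represented by unitaries, let $\F$ be the free group on $d+1$ generators. Evaluating the word $\iota(w)$ at $(x,y)$ defines a homomorphism
\[
\pi:\F^\cV\to\Un(\cP).
\]
By Theorem \ref{transfer}, $\pi$ is internal on the ball $B(\ell)$ of any radius $\ell\in\N^\cV$. Given $L\in\N^\cV$, fix an infinite $J\in\N^\cV$ and set
\begin{equation}\label{radii}
\ell_n:=J^{L+1-n}\quad(n\le L+1),\qquad H_n:=\bigcup_{m\in\N}B(m\ell_{n+1})\quad(n\le L).
\end{equation}
Then $H_n$ is a subgroup containing the generators, and $B(\ell_{n+1})\subseteq H_n\subseteq B(\ell_n)$.

\begin{prop}\label{inner}
For every $t\in\R^\cV$ there is $b_t\in\Un(\cM_\varphi)$, unique up to a scalar, such that $\sigma_t=\Ad(b_t)$ on $\cP\cup\cR$. The map $t\mapsto b_t$ can be chosen internal.
\end{prop}

\begin{proof}
Fix $L\in\N^\cV$ and $y\in\Un(\cP)$. Call $n\le L$ \emph{good} if there is $b\in S_1$ with $\|b\|_\varphi>3/4$ and
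\[
\|\sigma_n(z)b-bz\|_\varphi<1/4\qquad\text{for all }z\in\pi(B(\ell_n))\cup\mathbf R.
\]
This is an internal condition, and $0$ is good. Suppose that $n$ is good. Apply Lemma \ref{correct}, with $\delta=1/2$, to the homomorphism $(w,r)\mapsto\pi(w)r$ of $H_n\times\Un(\cR)$ and its composition with $\sigma_n$. Their relative commutants are trivial by \eqref{irreducible}. We obtain $u\in\Un(\cM_\varphi)$ with $\sigma_n=\Ad(u)$ on $\pi(H_n)\cup\cR$. Since $\sigma_1$ fixes $\cM_\varphi$ pointwise, $u$ witnesses that $n+1$ is good, provided $n<L$.

By internal induction, $L$ is good, and the same application of Lemma \ref{correct} gives $b_L\in\Un(\cM_\varphi)$ implementing $\sigma_L$ on $x\cup\{y\}\cup\cR$. By \eqref{irreducible}, it is determined up to a scalar by its action on $x\cup\cR$. It therefore works for every $y\in\Un(\cP)$. The case of a general $t\ge0$ follows from Fact \ref{finitetime} by taking the integer part, and we may set $b_{-t}:=\sigma_{-t}(b_t^*)$.

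For the last assertion, choose internally for each $t$ an element $b\in S_1$ that minimizes, up to a fixed positive infinitesimal, the quantity
\[
\|b^*b-1\|_\varphi+\sup_{z\in x\cup\mathbf R}\|\sigma_t(z)b-bz\|_\varphi .
\]
The infimum is infinitesimal by what we have proved, so the standard part of $b$ is a choice of $b_t$.
\end{proof}

By uniqueness, $\sigma_s(b_t)b_s\in\mathbb Tb_{s+t}$. Thus
\[
\beta_t:=\Ad(b_t^*)\circ\sigma_t
\]
defines an action of $\R^\cV$ on $\cM$ that fixes $\cP$ and $\cR$ pointwise. For finite $t$, the unitary $b_t$ is a scalar and $\beta_t$ is the modular automorphism at time $\st(t)$.

\subsection{The eigenvalue map}

Let $\Lambda$ be the group of finite elements of $\prod_\cU\Lambda(M_i,\varphi_i)\subseteq\R^\cU$. For $a=(a_i)\in\Lambda$ with $a\ge0$, an \textbf{$a$-isometry} is an element of $\cM$ represented by isometries in $M_i(a_i)$. These representatives are totally $e^{a_i/2}$-bounded.

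\begin{prop}\label{theta}
There is a unique homomorphism $\Theta:\Lambda\to\R^\cV$ such that
\[
\beta_t(v)=e^{-it\Theta(a)}v
\]
for all $a\ge0$ in $\Lambda$, all $a$-isometries $v$, and all $t\in\R^\cV$. For every $a\in\Lambda$:
\begin{enumerate}
\item $\Theta(a)$ is finite and $\st\Theta(a)=\st(a)$;
\item $\Theta(a)\in\prod_\cV X(N_j,\psi_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be an $a$-isometry. Since $v\cP v^*\subseteq\cP$, we have $\beta_t(v)p\beta_t(v)^*=vpv^*$ for all $p\in\cP$. Thus $v$ and $\beta_t(v)$ have the same range, and $v^*\beta_t(v)$ is a unitary commuting with $\cP$. It commutes with $\cR$ as well, so $\beta_t(v)=\chi_a(t)v$ for a character $\chi_a$ of $\R^\cV$. All $a$-isometries lie in $\cP v$, so $\chi_a$ does not depend on $v$. Multiplying isometries shows that $\chi_{a+a'}=\chi_a\chi_{a'}$.

The formula $\chi_a(t)=\varphi(v^*b_t^*\sigma_t(v)b_t)$ provides an internal circle-valued lifting of $\chi_a$. Its multiplicative defect is everywhere infinitesimal, so the supremum of the defect is infinitesimal. By Fact \ref{stability}, we may take the lifting to be an internal character. Since $\chi_a(t)=e^{-i\st(a)\st(t)}$ for finite $t$, almost every coordinate of the lifting stays within distance $1$ of $1$ on a neighborhood of $0$, and is therefore continuous. So the lifting is $t\mapsto e^{-it\Theta(a)}$ for some $\Theta(a)\in\R^\cV$.

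Distinct $c,c'\in\R^\cV$ give characters that differ by $2$ at $t=\pi/(c-c')$. Hence $\Theta(a)$ is unique and additive in $a\ge0$, and $\Theta$ extends to $\Lambda$. The formula for $\chi_a$ at finite times gives (1).

Suppose that (2) fails for some $a\ge0$. At almost every $j$, there is a net with $\sigma^{\psi_j}_{t_\alpha}\to\mathrm{id}$ along which $e^{-it_\alpha\Theta(a)_j}$ converges to a number other than $1$. After multiplying the net by a fixed integer, the limit is at distance greater than $1$ from $1$. As $\cV$ is countably incomplete, we can therefore find $t\in\R^\cV$ with $\sigma_t(x)=x$, $\sigma_t(v)=v$ and $|\chi_a(t)-1|\ge1$. But then $b_t\in x'\cap\cM=\cR$ commutes with $v$, so $\beta_t(v)=v$, a contradiction.
\end{proof}

The map $\Theta$ also respects linear combinations with infinite coefficients.

\begin{lem}\label{linear}
Let $a_1,a_2\in\Lambda$ and $m_1,m_2\in\Z^\cV$. If $\iota(m_1)a_1+\iota(m_2)a_2$ is finite, then
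\[
\Theta(\iota(m_1)a_1+\iota(m_2)a_2)=m_1\Theta(a_1)+m_2\Theta(a_2).
\]
\end{lem}

\begin{proof}
Let $L:=\max(1,|m_1|,|m_2|)$. For $k\le\iota(L)$, set
\[
\alpha_k:=a_0+\sum_{s=1}^2\left\lfloor\frac{k\,\iota(m_s)}{\iota(L)}\right\rfloor a_s .
\]
By hypothesis, the sums are bounded by a real constant, and we choose $a_0\in\Lambda$ so that all $\alpha_k$ are nonnegative. Choose a $\cU$-internal family of $\alpha_k$-isometries $v_k$. They lie in a single sort $S_K$.

The tuples $(v_kv_k^*,v_kxv_k^*)$ have entries in $P_i$, so for $k=\iota(l)$ they depend $\cV$-internally on $l$, by Theorem \ref{transfer}. Minimizing the errors as in Proposition \ref{inner}, we obtain a $\cV$-internal family $(w_l)_{l\le L}$ in $S_K$ such that, for $k=\iota(l)$,
\[
w_l^*w_l=1,\qquad w_lw_l^*=v_kv_k^*,\qquad w_lxw_l^*=v_kxv_k^*.
\]
By \eqref{irreducible}, $w_l\in v_k\Un(\cR)$, and so $\beta_t(w_l)=e^{-it\Theta(\alpha_k)}w_l$. Consequently, $\Theta(\alpha_{\iota(l)})$ is the unique $c\in\R^\cV$ satisfying the internal condition
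\[
\sup_t\|b_t^*\sigma_t(w_l)b_t-e^{-itc}w_l\|_\varphi<1.
\]
It thus depends internally on $l$. When $l$ increases by $1$, each coefficient $\lfloor lm_s/L\rfloor$ changes by $-1$, $0$ or $1$. By \eqref{computable}, additivity of $\Theta$ and internal induction,
\[
\Theta(\alpha_{\iota(l)})=\Theta(a_0)+\sum_{s=1}^2\lfloor lm_s/L\rfloor\Theta(a_s)\qquad(l\le L).
\]
Take $l=L$.
\end{proof}

\subsection{The speed of the flow}

So far, $\Theta$ could rescale eigenvalues by a factor infinitely close to $1$. We rule this out by comparing an eigenvalue with the number of isometries needed to fill the identity.

\begin{prop}\label{speed}
Let $L\in\N^\cV$ be positive, and let $a\in\Lambda$ satisfy $a\ge\log2$ and $\iota(L)(a-\log2)\approx0$. Then $L(\Theta(a)-\log2)\approx0$.
\end{prop}

\begin{proof}
Set $c:=\Theta(a)-\log2$. We use $\pi$ (with $y=1$) and the notation \eqref{radii}. Let $W_n\subseteq\Mat_2^{\otimes n}$ be the finite group of tensor products of Pauli matrices, multiplied by fourth roots of unity. It spans $\Mat_2^{\otimes n}$, and $\iota$ identifies $W_n$ with $W_{\iota(n)}$. We compare two representations of $W_n\times H_n\times\Un(\cR)$, one from each presentation.

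\emph{The first representation.} Since $e^{-a_i}\le1/2$, there are isometries $s_1,s_2\in M_i(a_i)$ with orthogonal ranges. Define $\Phi_k:\Mat_2^{\otimes k}\otimes(M_i\ovt R)\to M_i\ovt R$ by $\Phi_0=\mathrm{id}$ and
\begin{equation}\label{cuntz}
\Phi_{k+1}(h\otimes z):=\sum_{p,q=1}^2h_{pq}\,s_p\Phi_k(z)s_q^*\qquad(h\in\Mat_2).
\end{equation}
Then $\Phi_k$ is an isomorphism onto a corner. It maps $\Mat_2^{\otimes k}\otimes P_i$ into $P_i$, and $\Phi_k(1\otimes r)=\Phi_k(1)r$ for $r\in R$. By \eqref{kms}, it multiplies the product state by $(2e^{-a})^k$, which is infinitely close to $1$ for $k\le\iota(L)$. For these $k$, the induced map of ultraproducts is therefore an isomorphism onto $\cM$. For $n\le L$, $g\in W_n$ and $w\in\F^\cV$, set
\[
\rho_n(g,w):=\Phi_{\iota(n)}(\iota(g)\otimes\pi(w))\in\Un(\cP).
\]
By Theorem \ref{transfer}, this is $\cV$-internal in $(n,g,w)$ for $w\in B(\ell_0)$. Averaging over $W_{\iota(n)}$ and using \eqref{irreducible} shows that $\rho_n(W_n\times H_n)\cup\cR$ has trivial relative commutant in $\cM$.

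\emph{The second representation.} For $n=(n_j)\le L$, let
\[
(\cL_n,\omega):=\prod_\cV(\Mat_{1+2^{n_j}}\otimes N_j,\ \omega_j\otimes\psi_j),
\]
where $\omega_j$ has density $\frac12\operatorname{diag}(1,2^{-n_j},\dots,2^{-n_j})$. Let $f$ be the first diagonal matrix unit and $e:=1-f$, so that $\omega(e)=\omega(f)=1/2$. We have
\[
f\cL_nf=\cM,\qquad e\cL_ne=\prod_\cV(\Mat_2^{\otimes n_j}\otimes N_j).
\]
Set $\pi_n(g,w):=g\otimes\pi(w)\in e\cL_ne$. As above, $\pi_n(W_n\times H_n)\cup(1\otimes\cR)$ has trivial relative commutant in $e\cL_ne$.

An element $S\in f\cL_ne$ is represented by rows of length $2^n$ with entries in $N_j$. Write $|S|_2:=\sqrt2\|S\|_\omega$. The modular flows of the states $\omega_j\otimes\psi_j$ act on rows by $S\mapsto2^{int}\sigma_t(S)$, where $\sigma_t$ is applied entrywise. Define
\[
\beta^n_t(S):=2^{int}\,b_t^*\,\sigma_t(S)\,(1\otimes b_t).
\]
This is an isometric action of $\R^\cV$, since the scalars in the cocycle identity for $b_t$ cancel. As $\beta_t$ fixes $\cP$ and $\cR$, it preserves the space of intertwiners between our two representations.

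\emph{The induction.} Call $n\le L$ \emph{good} if there is a totally $1$-bounded row $S$ with $|S|_2>9/10$ such that the three quantities
\[
|\rho_n(g,w)S-S\pi_n(g,w)|_2,\qquad|rS-S(1\otimes r)|_2,\qquad|\beta^n_t(S)-e^{-itnc}S|_2
\]
are less than $1/20$ for all $g\in W_n$, $w\in B(\ell_n)$, $r\in\mathbf R$ and $t\in\R^\cV$. This is an internal condition, and the row $S=(1)$ shows that $0$ is good.

Suppose that $S$ witnesses that $n$ is good. By Lemma \ref{correct}, applied to $W_n\times H_n\times\Un(\cR)$, the intertwiners are spanned by a row $U$ in the centralizer of $\omega$ with $U^*U=e$ and $UU^*=f$. Moreover, there is $S_0\in\C U$ with $|S-S_0|_2\le1/10$, and hence $|S_0|_2\ge4/5$. The action $\beta^n$ on $\C U$ is given by a character $\chi$, and
\[
\tfrac45|\chi(t)-e^{-itnc}|\le\tfrac1{20}+\tfrac2{10}\qquad(t\in\R^\cV).
\]
Distinct characters of a group differ by at least $\sqrt3$ somewhere. Therefore
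\begin{equation}\label{eigenrow}
\beta^n_t(U)=e^{-itnc}U\qquad(t\in\R^\cV).
\end{equation}

If $n<L$, consider the concatenated row $U^+:=(s_1U,s_2U)$. It is a well-defined element of $f\cL_{n+1}e$, because the weights change only by a factor of $2$. In $\cM$ we have $s_1s_1^*+s_2s_2^*=1$, so $U^+$ has initial projection $e$ and final projection $f$. By \eqref{cuntz}, it intertwines $\pi_{n+1}$ and $\rho_{n+1}$ on $W_{n+1}\times H_n$, and it intertwines the two copies of $\cR$. Lemma \ref{correct} shows that it lies in the centralizer, so it is totally $1$-bounded. Finally,
\[
\beta^{n+1}_t(U^+)=2^{it}\big(\beta_t(s_1)\beta_t^n(U),\ \beta_t(s_2)\beta^n_t(U)\big)=e^{-it(n+1)c}\,U^+ .
\]
Thus $n+1$ is good.

By internal induction, $L$ is good, so \eqref{eigenrow} holds for $n=L$. For finite $t$, the map $\beta^L_t$ is a modular automorphism of $\cL_L$, and hence fixes $U$. So $e^{-itLc}\approx1$ for every finite $t\in\R^\cV$, which means that $Lc\approx0$.
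\end{proof}

\begin{thm}\label{exact}
Suppose that every $\Lambda(M_i,\varphi_i)$ is dense in $\R$, and let $a\in\Lambda$.
\begin{enumerate}
\item If $l,m\in\Z^\cV$ and $\iota(l)a-\iota(m)$ is finite, then $l\Theta(a)-m$ is finite.
\item If $a$ is a computable real number, then $\Theta(a)=a$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Set $n:=\lfloor m/\log2\rfloor$. By \eqref{computable}, $\iota(n)=\lfloor\iota(m)/\log2\rfloor$. By density, there is $a'\in\Lambda$ satisfying the hypotheses of Proposition \ref{speed} with $L=|n|+1$. Then $\iota(l)a-\iota(n)a'$ is finite, so $l\Theta(a)-n\Theta(a')$ is finite by Lemma \ref{linear} and Proposition \ref{theta}(1). By Proposition \ref{speed}, $n\Theta(a')\approx n\log2$, which differs from $m$ by less than $1$.

(2) The function $l\mapsto\lfloor la\rfloor$ is computable, so (1) applies with $m=\lfloor la\rfloor$. Thus $l(\Theta(a)-a)$ is finite for every $l\in\N^\cV$. This forces $\Theta(a)=a$.
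\end{proof}

\section{Which eigenvalues does the theory remember?}\label{applications}

Whenever $M$ is a full almost periodic III$_1$ factor, we equip it with the state from Fact \ref{frames}(1). Recall that $\log\Sd(M)$ is dense in $\R$.

\subsection{Connes' Sd invariant}

\begin{thm}\label{main}
Let $M$ be a full almost periodic III$_1$ factor and suppose that $(N,\psi)\equiv M\ovt R$. Then $\log\lambda\in X(N,\psi)$ for every computable $\lambda\in\Sd(M)$. If $\psi$ is almost periodic, then $\lambda$ belongs to the group generated by the eigenvalues of $\Delta_\psi$.
\end{thm}

\begin{proof}
Apply Section \ref{flow} to isomorphic ultrapowers of $M\ovt R$ and $(N,\psi)$. The number $a=\log\lambda$ is computable, so $a=\Theta(a)\in X(N,\psi)^\cV$ by Theorem \ref{exact}(2) and Proposition \ref{theta}(2). This means that $a\in X(N,\psi)$. The last assertion follows from Lemma \ref{kronecker}.
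\end{proof}

\begin{thm}\label{rigidity}
Let $M$ and $N$ be full almost periodic III$_1$ factors with $M\ovt R\equiv N\ovt R$.
\begin{enumerate}
\item $\Sd(M)$ and $\Sd(N)$ have the same computable elements.
\item If $\Sd(M)$ has finite rank and consists of computable numbers, then $\Sd(M)=\Sd(N)$.
\end{enumerate}
\end{thm}

\begin{proof}
Tensoring a state with $\tau$ does not change its point spectrum, so (1) follows from Theorem \ref{main} and symmetry.

For (2), let $r$ be the rank of $\Sd(M)$. We show that $\Sd(N)$ has rank at most $r$. Take an ultrapower of $N\ovt R$ as the first presentation and an ultrapower of $M\ovt R$ as the second. Then $\iota$ is onto by Proposition \ref{onto}. Let $a_0,\dots,a_r\in\log\Sd(N)$. Their images under $\Theta$ lie in $(\log\Sd(M))^\cV$, so there are $m_s\in\Z^\cV$, not all zero, with $\sum_sm_s\Theta(a_s)=0$.

Given $l\in\N^\cV$, set $n_s:=\iota^{-1}\lfloor\iota(l)a_s\rfloor$. By Theorem \ref{exact}(1), each $l\Theta(a_s)-n_s$ is finite. Hence $|\sum_sm_sn_s|\le C\sum_s|m_s|$ for some $C\in\N$, which may depend on $l$. Applying $\iota$ gives
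\[
\iota(l)\,\Big|\sum_s\iota(m_s)a_s\Big|\le(C+1)\sum_s|\iota(m_s)|.
\]
The right side is bounded by an element of $\N^\cU$ independent of $l$, while $\iota(l)$ is arbitrary. Thus $\sum_s\iota(m_s)a_s=0$, and by \L o\'s' theorem the $a_s$ are linearly dependent over $\Z$.

By (1), $\Sd(M)\subseteq\Sd(N)$. Comparing ranks, every element of $\Sd(N)$ has a positive integer power in $\Sd(M)$, and so is computable. Another application of (1) finishes the proof.
\end{proof}

Since $T_\Gamma$ is full and $\Sd(T_\Gamma)=\Gamma$ \cite{Sh}, the classification stated in the introduction follows from (1).

\subsection{The Lefschetz principle}

The next result needs no computability assumption.

\begin{thm}\label{notpp}
If $M$ is a full almost periodic III$_1$ factor, then $M\ovt R$ is not pseudo-periodic.
\end{thm}

\begin{proof}
Suppose otherwise. An ultrapower of an ultraproduct is again an ultraproduct, so $(M\ovt R)^\cU\cong\prod_\cV(N_j,\psi_j)$ for some ultrafilters $\cU,\cV$ and III$_{\lambda_j}$ factors $N_j$ with $\lambda_j<1$ and $\lambda_j\to1$. By \cite[Proposition 2.2(2)]{AG}, this ultraproduct does not depend on the states, up to isomorphism. We may thus assume that $\sigma^{\psi_j}$ has period $2\pi/\epsilon_j$, where $\epsilon_j:=|\log\lambda_j|$. Setting $\epsilon:=(\epsilon_j)$, we have $\Theta(\Lambda)\subseteq\epsilon\Z^\cV$ by Proposition \ref{theta}(2).

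Choose $m\in\N^\cV$ with $m\epsilon>2$. By density, there is $a\in\Lambda$ with $\iota(m)a\approx1$. Lemma \ref{linear} gives $m\Theta(a)\approx1$. But $m\Theta(a)\in m\epsilon\Z^\cV$ is either $0$ or greater than $2$ in absolute value, a contradiction.
\end{proof}

\begin{thm}\label{diverge}
Set $\lambda_n:=\exp(-2^{-n})$, and let $\cU_0,\cV_0$ be nonprincipal ultrafilters on $\N$. If
\[
\prod_{\cU_0}(T_{\lambda_n}\ovt R)\equiv\prod_{\cV_0}(T_{\lambda_n}\ovt R),
\]
then $\cU_0$ and $\cV_0$ contain the same sets definable in $(\N,+,\cdot)$. In particular, these III$_1$ factors have continuum many distinct theories.
\end{thm}

\begin{proof}
Use the free quasi-free states, and pass to isomorphic ultrapowers, written as ultraproducts over $\cU$ and $\cV$. Let $\nu\in\N^\cU$ and $\nu'\in\N^\cV$ record the index $n$ at each coordinate. By Fact \ref{frames}(3) and Proposition \ref{onto}, $\iota$ is an isomorphism.

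The group $\Lambda$ contains $2^{-\nu}$, and $\Theta$ takes values in $2^{-\nu'}\Z^\cV$. By Lemma \ref{linear} and \eqref{computable},
\[
1\approx\Theta(1)=2^{\iota^{-1}(\nu)}\,\Theta(2^{-\nu})\in2^{\iota^{-1}(\nu)-\nu'}\Z^\cV .
\]
Hence $\nu\le\iota(\nu')$. Exchanging the presentations gives the reverse inequality, so $\iota(\nu')=\nu$. Thus $\nu$ and $\nu'$ satisfy the same arithmetic formulae, and the first assertion follows from \L o\'s' theorem. For the second, note that the residues of $\nu$ modulo the powers of $2$ can be those of any $2$-adic integer.
\end{proof}

The factor $R$ supplies matrix algebras of arbitrary size that commute with a fixed frame. No such algebras exist inside a full factor, and so our argument leaves the following open.

\begin{question}
Are the free Araki--Woods factors $T_{\langle2,3\rangle}$ and $T_{\langle2,5\rangle}$ elementarily equivalent?
\end{question}

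\end{document}
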